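\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Homeo}{\operatorname{Homeo}}

\begin{document}

\title{Smooth foliations, convex subgroups and graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer and Clay proved that a graph manifold rational homology $3$-sphere has a co-oriented taut foliation exactly when its fundamental group is left-orderable, and asked whether the foliation can be chosen smooth. We determine when it can. If the manifold is not Seifert fibred, this happens if and only if some left-order has a non-cyclic proper convex subgroup. We translate the condition into an arithmetic one on slopes, and show that it can fail. For an arbitrary rational homology $3$-sphere which is not Seifert fibred, we prove that having a smooth co-oriented taut foliation, having one of class $C^2$, and having a continuous one with a leaf other than a plane or an annulus are equivalent.
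\end{abstract}

\maketitle

\section{Introduction}

The L-space conjecture predicts that three properties of an irreducible rational homology $3$-sphere $W$ coincide: having a co-oriented taut foliation, having a left-orderable fundamental group, and not being an L-space. For graph manifolds, Boyer and Clay showed that the first two are equivalent to each other and to the existence of a non-trivial action of $\pi_1(W)$ on the line \cite[Theorem 1.2]{BC}. The equivalence with the third was completed in \cite{HRRW} and \cite{Ra}.

The foliations in these theorems are merely continuous. Smooth ones are available when $W$ is Seifert fibred, when it is a graph manifold integer homology sphere \cite{BB}, and more generally when it has a strongly rational foliation \cite[\S 12.2]{BC}. In the opposite direction, some graph manifolds with positive first Betti number have taut foliations but none of class $C^2$ \cite{BNR}. Whether this can occur for rational homology spheres was asked in \cite[Question 1.13]{BC} and again in \cite{BC2}. We answer the question by proving the smooth counterpart of the Boyer--Clay theorem.

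To state it, cut a graph manifold rational homology $3$-sphere along incompressible tori into \emph{elementary pieces}. These are Seifert manifolds whose base is a sphere with three holes or cone points in total. (The twisted $I$-bundle over the Klein bottle, $N_2$, is given the base $D^2(2,2)$.) The group of a piece is generated by $y_1,y_2,y_3$ and a central fibre class $h$, with $y_1y_2y_3=1$, and with $y_k^{a_k}=h^{b_k}$ at each cone point. Set $\tau_k=b_k/a_k$ at a cone point. At a hole set $a_k=\infty$, and write a \emph{horizontal} slope, meaning one other than $[h]$, as $[\tau_kh-y_k]$.

A family of slopes, one on each torus, is \emph{coherent} if its restriction to each piece is detected in the sense of \cite{BC}. This is an explicit condition on the Seifert invariants \cite[Proposition 4.15 and Appendix A]{BC}.

\begin{definition}
A family of slopes is \emph{rigid} if in each elementary piece it is horizontal and there is an integer $N\neq0$ such that the numbers
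\[A_k=N\tau_k+1/a_k\qquad(k=1,2,3)\]
are integers prime to $N$, their sum is $1$, and one of them is congruent to $1$ modulo $N$.
\end{definition}

\begin{theorem}\label{graph}
Suppose that $W$ is a graph manifold rational homology $3$-sphere which is not Seifert fibred, cut into elementary pieces. Then the following conditions are equivalent.

$(1)$ $W$ admits a $C^\infty$ co-oriented taut foliation.

$(2)$ Some left-order on $\pi_1(W)$ has a proper convex subgroup which is not cyclic.

$(3)$ Some homomorphism $\pi_1(W)\to\Homeo_+(\R)$ without a global fixed point has a non-cyclic point stabiliser.

$(4)$ Some coherent family of slopes is not rigid.
\end{theorem}

By \cite{BC}, a continuous co-oriented taut foliation exists exactly when a coherent family does. So the graph manifolds with a continuous but no smooth co-oriented taut foliation are precisely the non-Seifert ones which have coherent families, all of them rigid. Infinitely many unions of two trefoil exteriors are of this kind (Example \ref{trefoils}).

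The proof rests on two results in which $W$ need not be a graph manifold.

\begin{theorem}\label{general}
Suppose that $W$ is a rational homology $3$-sphere which is not Seifert fibred. Then the following conditions are equivalent.

$(1)$ $W$ admits a $C^\infty$ co-oriented taut foliation.

$(2)$ $W$ admits a $C^2$ co-oriented taut foliation.

$(3)$ $W$ admits a $C^0$ co-oriented taut foliation with a leaf which is neither a plane nor an annulus.
\end{theorem}

\begin{theorem}\label{dichotomy}
If a rational homology $3$-sphere admits a co-oriented taut foliation, then it admits a $C^\infty$ co-oriented taut foliation or a transitive Anosov flow.
\end{theorem}

The main idea is that the obstruction to smoothing a foliation can be moved along leaves and absorbed by handles in a leaf. We try to create handles by shearing. For a minimal foliation this succeeds unless the foliation is Anosov. For an exceptional minimal set we do not rely on perturbation alone, but first refoliate the complement. The only complementary regions which resist are products and copies of $N_2$. This classification is also what handles the non-horizontal slopes in Theorem \ref{graph}.

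Several ingredients come from earlier work. Absorbing holonomy in commutators is one of Gabai's operations \cite{Ga2}, and absorbing it in contracting annuli occurs in Li's work \cite{Li}. Sawblades are taken from the treatment of Thurston's ideas in \cite{CD}. The construction of an Anosov flow from one distinguished ideal point in each leaf follows Calegari and Fenley \cite{Ca,Fe}. Section \ref{sec:C2} adapts Ghys's construction of transverse projective structures \cite{Gh}, and \S\ref{sec:rigid} uses ideas of Calegari--Walker \cite{CW} and Matsumoto \cite{Ma}. The overall picture is analogous to the Mann--Wolff theorem that rigid surface group actions on the circle are geometric \cite{MW}.

Our method uses compactly supported diffeomorphisms, and so does not answer the following question.

\begin{question}
Do the conditions of Theorem \ref{general} imply that $W$ admits a real-analytic co-oriented taut foliation?
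\end{question}

We fix notation in \S\ref{sec:notation}. Handles are used in \S\ref{sec:smoothing} and created in \S\ref{sec:handles}. The minimal and exceptional cases occupy \S\ref{sec:minimal} and \S\ref{sec:exceptional}, and Theorems \ref{general} and \ref{dichotomy} are deduced in \S\ref{sec:C2}. Theorem \ref{graph} is proved in \S\ref{sec:orders} and \S\ref{sec:rigid}, and \S\ref{sec:examples} contains the examples.

\section{Assumptions and notation}\label{sec:notation}

\subsection{Foliations}
The letter $W$ always denotes a rational homology $3$-sphere. Foliations are co-oriented, and are of class $C^0$ unless we say otherwise. Closed surfaces separate $W$, so a foliation is taut if and only if it has no compact leaf. A taut foliation of $W$ has no invariant transverse measure.

After an isotopy, a taut foliation is of class $C^{\infty,0}$ and is transverse to a smooth flow $\Phi$, which may be taken to preserve volume \cite{KR1,KR2}. Its leaves are $\pi_1$-injective, and $W$ is irreducible. The lifted leaves in the universal cover are closed planes which meet each lifted orbit of $\Phi$ at most once. For subsets of a leaf, the words compact and unbounded refer to the leaf topology.

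\subsection{Minimal sets}
Let $\Lambda$ be a minimal set of a taut foliation and $V$ a component of $W\setminus\Lambda$. The completion of $V$ consists of a compact connected sutured manifold $Y$, its \emph{nucleus}, and finitely many \emph{arms} attached along the sutures \cite[\S 5.2]{CC}. The arms are foliated interval bundles over non-compact surfaces. Since $W\setminus Y$ is connected, so is $\partial Y$. We call $V$ a \emph{pocket} if its completion is the product of a leaf and an interval. All but finitely many components are pockets.

\begin{lemma}\label{unique}
$\Lambda$ is the only minimal set of some taut foliation.
\end{lemma}

\begin{proof}
Give each pocket the product foliation. The remaining nuclei are taut sutured manifolds, so they have taut foliations of finite depth with no Reeb annuli in the sutures \cite[Theorems 2.12 and 4.2]{Ga1}. These extend over the arms, because holonomy may be prescribed freely on the boundary circles of a non-compact surface.

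A leaf which enters an arm accumulates on $\Lambda$. Any other minimal set would therefore be a closed leaf in a nucleus. It would meet a closed transversal, or a transverse arc with both ends on $\Lambda$. This is impossible for a separating leaf which misses the connected set $\Lambda$.
\end{proof}

Until the end of \S\ref{sec:exceptional}, $\F$ is a taut foliation with a unique minimal set $\Lambda$. Thus every end of every leaf accumulates on all of $\Lambda$.

\subsection{Sawblades}
A \emph{sawblade} is an embedded compact annulus tangent to $\Phi$ with the following properties. One boundary component, the \emph{core}, lies in a leaf. The other is a closed transversal which meets $\Lambda$. The remaining leaves of the induced foliation, the \emph{spirals}, run from this transversal towards the core.

A simple closed curve in a leaf of $\Lambda$ is a core if and only if its holonomy has no nearby fixed points on some side from which $\Lambda$ accumulates. The spirals of a sawblade form a locally finite family of proper rays in each leaf. Each unbounded component of the complement of a compact subset of a leaf contains infinitely many of them.

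\begin{lemma}\label{saw}
Sawblades exist.
\end{lemma}

\begin{proof}
Let $X$ be the intersection of $\Lambda$ with a closed transversal which meets it. There is no holonomy invariant finitely additive probability measure on the algebra generated by the intervals of $X$. By Tarski's theorem there is, for some $n$, an injection
\[f:X\times\{0,\dots,n\}\to X\times\{1,\dots,n\}\]
given by holonomy maps on finitely many intervals. The sets $f^j(X\times\{0\})$ are disjoint, so only finitely many points of $X\times\{0\}$ ever land on an endpoint of one of these intervals.

Take an arc $J$ which avoids those points, has its endpoints in $X$, and meets $X$ in its interior. It has holonomy images of arbitrarily small length. By minimality, a short enough image can be carried into the interior of $J$. Iterating the resulting map gives a loop in a leaf of $\Lambda$ whose holonomy germ is non-trivial on $\Lambda$.

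Simple loops normally generate the group of that leaf, so some simple loop has the same property. The iterates of a nearby point of $\Lambda$ which it moves converge, in one direction, to a fixed point. The parallel loop through this fixed point is a core.
\end{proof}

\subsection{Fences and shears}
A \emph{rail} is a properly embedded line in a leaf whose ends follow distinct spirals of a sawblade, and which misses the core of that sawblade. We call this core its \emph{limit circle}. A rail $\ell_0$ thickens to an embedded strip $E=\R\times I$ tangent to $\Phi$, where $I\ni0$ is a short compact interval and each $\ell_t=\R\times\{t\}$ is a rail. We call $E$ a \emph{fence}, and name its two sides left and right. Its closure $\bar E$ is its union with the limit circle. The rails in a given leaf form a locally finite family, and $\ell_t$ is \emph{interior} if $t\notin\partial I$.

Given $\varphi\in\Homeo_+(I)$, the \emph{shear} of $\F$ by $\varphi$ is obtained by cutting along $E$ and regluing the left side of $\ell_t$ to the right side of $\ell_{\varphi(t)}$. To realise it in $W$, interpolate in flow time between the corresponding plaques across a thin collar of $E$. The width of $E$ tends to zero at the limit circle, so the result is again a $C^{\infty,0}$ foliation transverse to $\Phi$. It agrees with $\F$ away from $\bar E$.

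Suppose that a core $c$ misses $\ell_0$ and its limit circle. We may then choose a sawblade with core $c$ which misses $\bar E$. By compactness, every point of $W$ is joined to the transverse boundary of this sawblade by a path from one of finitely many families of parallel leafwise paths. We may assume that these cross $E$ a bounded number of times. So if $I$ is short enough, every leaf of every shear still meets that transversal, and hence spirals onto $c$. We then say that $E$ is \emph{anchored at $c$}. In this case every shear is taut and has a unique minimal set, which contains $c$.

All of this applies equally to a finite union of disjoint fences.

\section{Smoothing foliations via handles}\label{sec:smoothing}

\begin{definition}
We call $W$ \emph{flexible} if it has a taut foliation with a unique minimal set, a leaf of which contains a compact subsurface $H$ of genus two with connected boundary and trivial holonomy.
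\end{definition}

\begin{proposition}\label{smoothing}
If $W$ is flexible, it admits a $C^\infty$ taut foliation.
\end{proposition}

\begin{proof}
Take $\Phi$ to preserve volume. Let $B_0=H\times[0,1]$ be a thin neighbourhood of $H$, foliated as a product, with second factor tangent to $\Phi$. Every leaf meets its interior. By \cite[\S 3]{KR1}, the rest of $W$ has a transitive decomposition into flow boxes $B_1,\dots,B_m$. Thus the side of each $B_j$ contains a strip $R_j$, of the full height of $B_j$, which also lies in the side of some $B_i$ with $i<j$.

We construct a smooth foliation $\mathcal G$ transverse to $\Phi$. The tops and bottoms of the $B_j$ lie in a compact smooth surface $\Sigma$ tangent to $\F$. Near them, take the leaves of $\mathcal G$ to be the surfaces $\Phi_t(\Sigma)$. Extending $\mathcal G$ now amounts to extending flat connections with structure group $\operatorname{Diff}^\infty_c(0,1)$. This group is connected. So $\mathcal G$ extends to a neighbourhood of the edges tangent to $\Phi$, and then to a neighbourhood of all the sides with the open strips $R_j$ removed.

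Next fill in $B_m,B_{m-1},\dots,B_1$, in this order. When we reach $B_j$, the connection is prescribed only over the complement of an open arc in the boundary of its base disc, and so it extends.

Finally, the holonomy around $\partial H\times[0,1]$ lies in $\operatorname{Diff}^\infty_c(0,1)$. Every element of this group is a product of two commutators \cite{BIP,Ts}. As $H$ has genus two, $\mathcal G$ extends over $B_0$.

A compact leaf of $\mathcal G$ would have non-zero flux, and hence a non-zero class in $H_2(W;\R)=0$. Thus $\mathcal G$ is taut.
\end{proof}

\section{Creating handles via shears}\label{sec:handles}

\subsection{A closing lemma}

\begin{lemma}\label{handle}
Let $E$ be a fence and $b$ a simple closed curve with trivial holonomy in a leaf of $\Lambda$. If $b$ misses the limit circle and crosses some interior rail exactly once, then $W$ is flexible.
\end{lemma}

\begin{proof}
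Shrink $I$ about the parameter of that rail until $b$ has parallel copies $b_t$, $t\in I$, with $b_t\cap\bar E$ a single point of $\ell_t$. Since $\Lambda$ has uncountably many leaves, we may assume that $b=b_y$ lies in a leaf $L\subset\Lambda$ which does not contain the limit circle. Let $E'$ be the part of $E$ over an interval which misses $y$ and whose interior meets $\Lambda$.

Because of the curves $b_t$, cutting along $E'$ disconnects no leaf and no component of $L\setminus b$. Each such component contains an end of $\ell_y$, so it contains interior rails of $E'$. Hence some embedded arc in $L$ runs from the right side of an interior rail of $E'$ to the left side of one, crosses $b$ once, and otherwise misses $\bar E'$. Shear along $E'$ by a homeomorphism whose germ cancels the holonomy of this arc. The arc closes up to a curve $a$, and a neighbourhood of $a\cup b$ is a punctured torus with trivial holonomy.

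Each new leaf contains an old leaf cut along $E'$, so it is non-compact and accumulates on $b$. The new foliation is therefore taut, with a unique minimal set, which contains $b$. The leaf of $b$ accumulates on itself, so it contains a disjoint parallel copy of the punctured torus. Join the two by a band.
\end{proof}

\begin{lemma}\label{closing}
Let $E$ be anchored at $c$. Suppose that in some shear, possibly the trivial one, the leaf of $c$ contains a simple closed curve $b$ which misses the limit circle and crosses some interior rail exactly once. Then $W$ is flexible.
\end{lemma}

\begin{proof}
The curve $b$ and a path from $b$ to $c$ cross finitely many rails. The germ of $\varphi$ at the given rail occurs just once in the holonomy of $b$. We can therefore change this germ so as to make the holonomy trivial, keeping its value and the other relevant germs. Then $b$ still lies in the leaf of $c$, which is in the unique minimal set. Apply Lemma \ref{handle}.
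\end{proof}

\subsection{The leaves of the minimal set}

\begin{proposition}\label{leaves}
Suppose that $W$ is not flexible. Then infinitely many leaves of $\Lambda$ contain cores. Every leaf of $\Lambda$ is a plane or an annulus, and every essential simple closed curve in such a leaf is a core.
\end{proposition}

\begin{proof}
Let $A$ be a sawblade with core $c$. Choose an embedded leafwise arc $p_0$ from $c$ to the interior of $A$, otherwise disjoint from $A$. For $s\in[0,\delta]$ let $p_s$ be the parallel arc which starts at height $s$. These arcs end on distinct spirals $\sigma_s$. Following $p_s$, and then $\sigma_s$ for $n$ turns, defines a holonomy map $r_n$. For large $n$ the intervals $r_n[0,\delta]$ are disjoint and lie in $(0,\delta)$.

The points $r_n^j(0)$ lie in $\Lambda$ and increase to a fixed point $s_n$. Thus $p_{s_n}\cup\sigma_{s_n}$ contains a core $c_n$. These sets are connected, unbounded and pairwise disjoint. Consequently no three of the $c_n$ are parallel in a leaf.

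If infinitely many $c_n$ lay in one leaf, it would have infinite type. Cut it along one of them, say $c_n$, and take a component $\Omega$ of infinite type. There is a simple closed curve $b\subset\Omega$ all of whose complementary components in $\Omega$ are unbounded. Joining two spirals gives a rail in $\Omega$ which has limit circle $c_n$ and crosses $b$ once. Anchor a fence about it at a nearby parallel copy of $c_n$. This contradicts Lemma \ref{closing}, and proves the first assertion.

Now let $L\subset\Lambda$ be a leaf which is not a plane. Let $b\subset L$ be any simple closed curve whose complementary components are unbounded. Choose a rail crossing $b$ once, with limit circle and anchor $c$ in two other leaves. Suppose that $b$ is not a core. Then its holonomy $\beta$ preserves arbitrarily short intervals $I$ which have $0$ as an endpoint and meet $\Lambda$ in their interiors. The shear which cancels $\beta$ on $I$ closes up all the paths parallel to $b$. The old leaf of $c$ meets interior rails, so the new one does too, and this contradicts Lemma \ref{closing}. Thus $b$ is a core.

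Finally, suppose that $L$ is not an annulus. If $b$ separates, choose $b'$ in a side which is not an annulus, in such a way that the components of $L\setminus(b\cup b')$ are unbounded. If $b$ does not separate, choose $b'$ crossing $b$ once, so that $L\setminus(b\cup b')$ is connected. In both cases some rail with limit circle in another leaf misses $b$ and crosses $b'$ once. Anchoring it at $b$ contradicts Lemma \ref{closing}.
\end{proof}

\section{The minimal case}\label{sec:minimal}

In this section $W$ is not flexible and $\Lambda=W$.

Let $E$ be a fence anchored at $c$ whose limit circle is not in the leaf $L_c$ of $c$. This leaf is an annulus. Each rail $\ell_s\subset L_c$ misses $c$, and so it cuts off a half-plane $D_s$.

\begin{lemma}\label{oneside}
The curve $c$ lies on the same side of all the interior rails in $L_c$.
\end{lemma}

\begin{proof}
Suppose that two interior rails have $c$ on opposite sides. Let $P$ be the finite set of interior parameters $s$ for which $D_s$ contains one of the two. Choose $s,s'$ consecutive in $P$ whose rails have $c$ on opposite sides. Shrink $I$ until its interior contains $s$ and $s'$ but no other point of $P$. Call an interior rail \emph{visible} if no other interior rail separates it from $c$.

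There cannot be two visible rails with $c$ on opposite sides. Otherwise a shear matching them would produce a curve as in Lemma \ref{closing}. So $D_s$ and $D_{s'}$ are nested. Say $D_{s'}\subset D_s$, with $c$ on the left of $\ell_s$, which is visible. The right sides of $\ell_s$ and $\ell_{s'}$ are joined by an arc which crosses no interior rail.

The other half of $L_c$ is dense, so it contains a visible rail $\ell_u$. Its left side is joined to the left side of $\ell_s$ by a second such arc. A shear with $\varphi\{s,u\}=\{s,s'\}$ combines the two arcs into a curve which contradicts Lemma \ref{closing}.
\end{proof}

\begin{proposition}\label{anosov}
$\F$ is homeomorphic to the weak stable foliation of a smooth transitive Anosov flow.
\end{proposition}

\begin{proof}
Give the leaves a continuously varying hyperbolic metric \cite{Cn} and pass to the universal cover. For $z$ in a leaf $L$, and another leaf $L'$, let $d(z,L')\in(0,\infty]$ be the absolute flow time from $z$ to $L'$. It is continuous in $z$. Fix $\epsilon>0$ smaller than the height of some sawblade. Take it so small that flowing a geodesic to a leaf within time $\epsilon$ gives a curve of geodesic curvature less than $\frac12$, and thus a uniform quasigeodesic.

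The function $d(\cdot,L')$ cannot be less than $\epsilon$ on all of $L$. If it were, the product region between $L$ and $L'$ would contain a lift of the core of that sawblade. It would then contain the lifted spirals, and it is too thin for this.

Consider sequences of unit vectors $v_n$ tangent to leaves $L_n$ at points $x_n$, together with leaves $L_n'$. Require that $d(x_n,L_n')\to0$, and that the geodesic ray from $v_n$ has a first point $z_n$ with $d(z_n,L_n')=\epsilon$. Let $Z$ be the set of limits of such sequences. It is closed and equivariant, and by the last paragraph it contains a vector at every point. The distance from $x_n$ to $z_n$ tends to infinity, so the set of ideal points to which $Z$ points is constant along each leaf.

\emph{This set is a single point.} Suppose that it contains distinct points $p,q\in\partial L$. By Proposition \ref{leaves}, choose cores $c,c'$ in two distinct leaves not covered by $L$. We may assume that $c'$ is a geodesic and that its spirals have curvature less than $\frac12$. Their lifts to $L$ are uniform quasigeodesic rays. They form a locally finite family and their initial points are coarsely dense. Hence every half-plane of $L$ contains one of them.

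It follows that some rail with limit circle $c'$ has a lift which separates $p$ from $q$. Indeed, suppose that one of the two points, say $p$, is fixed by no non-trivial element of the stabiliser of $L$. Then join spirals on either side of $p$ within a small half-plane which embeds in $W$. Otherwise $L$ covers an annulus and $p,q$ are the ends of its axis, and we join spirals in the two halves of the annulus.

Thicken this rail to a fence anchored at $c$. Identify the compactified leaves near $L$ by means of their exponential maps. The lifted rails $\tilde\ell_t$ have uniformly quasigeodesic ends, so they converge to $\tilde\ell_0$ in the closed disc as $t\to0$.

Take $v_n,z_n$ as above, with the limit of $v_n$ pointing to $p$. A compact part of $L_c$ meets every flow segment of length $\epsilon$. So some leaf between $L_n$ and $L_n'$ contains a lift of $c$ within bounded distance of the flow segment at $z_n$. The geodesic $x_nz_n$ flows to a uniform quasigeodesic in this leaf. Hence points on these lifts of $c$ converge to $p$. The side of $\tilde\ell_t$ which covers $D_t$ contains no lift of $c$. Thus some rails in $L_c$ have $c$ on the side corresponding to $p$. The same holds for $q$, contrary to Lemma \ref{oneside}.

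So $Z$ is a continuous vector field. Its orbits in each leaf are the geodesics towards one ideal point.

\emph{The resulting flow on $W$ is expansive.} By the definition of $Z$ and compactness, there is $\eta>0$ with the following property. If $d(z,L')<\eta$, then $d(\cdot,L')<\epsilon$ along the whole geodesic through $z$ perpendicular to $Z$. The perpendiculars to an orbit cover its leaf. Hence lifted orbits in distinct leaves cannot stay close for all time, even after reparametrisation. Distinct orbits in the same leaf diverge in the past.

An expansive flow on a closed $3$-manifold is topologically pseudo-Anosov \cite{IM,Pa}. Here orbits in a leaf are forward asymptotic, so the weak stable foliation is $\F$. It is non-singular and minimal, so the flow is topologically Anosov and transitive (see \cite{BM}). Such a flow is orbit equivalent to a smooth Anosov flow \cite[Theorem A]{Sh}.
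\end{proof}

\section{The exceptional case}\label{sec:exceptional}

In this section $W$ is not flexible and $\Lambda\neq W$.

\subsection{Entering spirals}
Let $b$ be an essential simple closed curve in a boundary leaf of a component $V$ of $W\setminus\Lambda$. By Proposition \ref{leaves} it is the core of a sawblade, on the side away from $V$. Suppose that leaves also spiral onto $b$ on the side of $V$, but run around $b$ in the opposite direction. We then call the boundary leaf an \emph{entrance}, and the spirals in $V$ \emph{entering spirals}.

\begin{lemma}\label{splice}
Let $\sigma_1',\dots,\sigma_q'$ be distinct entering spirals, and let $c$ be a core which lies in none of their entrances. Let $K$ be a finite union of compact subsets of their leaves and of the leaf $L_c$ of $c$. Then there is a shear, anchored at $c$ and supported away from $K$, after which the initial point of each $\sigma_i'$ is joined to $c$ by a leafwise path crossing exactly one rail. These rails are interior and distinct, and the paths miss the limit circle.
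\end{lemma}

\begin{proof}
Choose distinct spirals $\sigma_i\subset L_c$ which approach the same curves $b$ as the $\sigma_i'$, from the other side. Enlarge $K$ to contain the initial points of all these spirals, and paths from $c$ to those of the $\sigma_i$. In each entrance choose a rail which $b$ crosses once, with limit circle in a further leaf. Name the sides so that the $\sigma_i$ run from left to right.

Take the fences to be thin, with boundary rails missing the chosen spirals. They then miss $K$, and meet these spirals only along the flow segments through the crossing points. So $\sigma_i$ first meets a fence on the left side of some rail $\ell_{s_i}$, while $\sigma_i'$ first meets it on the right side of some $\ell_{s_i'}$. On each fence choose $\varphi$ to carry the $s_i$ onto the $s_i'$.
\end{proof}

\begin{lemma}\label{enter}
A leaf which contains an entering spiral contains only one, and is simply connected.
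\end{lemma}

\begin{proof}
If it contains two, include a path between them in $K$. Lemma \ref{splice} then gives a curve which contradicts Lemma \ref{closing}.

If it contains an essential loop, include the loop and a path to it in $K$. After the shear the leaf of $c$ is an annulus, by Proposition \ref{leaves}. The loop then lies in the half-plane cut off by a rail, which is absurd.
\end{proof}

\subsection{The complementary regions}

\begin{proposition}\label{regions}
Each component $V$ of $W\setminus\Lambda$ is a pocket, or has nucleus $N_2$ with two sutures whose slope is the rational longitude.
\end{proposition}

\begin{proof}
Enlarge the nucleus $Y$ until it meets each boundary leaf in a disc or an essential annulus. If a disc occurs, then $\partial Y$ is a sphere with one suture and $V$ is a pocket. Otherwise $Y$ is an irreducible rational homology solid torus. Its boundary consists of $2k$ sutures and $2k$ annuli in leaves, all of some slope $\delta$.

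Let $S$ be a connected norm-minimising surface which generates $H_2(Y,\partial Y)$. By \cite[Theorem 5.5]{Ga1} it is a leaf of a taut finite depth foliation $\mathcal G$ of $Y$, transverse to $\partial Y$ and without Reeb annuli there. We use $\mathcal G$ to refoliate $V$. In each case $\Lambda$ remains the only minimal set, as in Lemma \ref{unique}.

\textbf{Case 1.} \emph{The slope of $\partial S$ is not $\delta$.} Isotope $\mathcal G$ to be transverse to the circles of slope $\delta$ on $\partial Y$. Then $S$ crosses each of the $2k$ annuli in $n\geq1$ arcs. Spin $\mathcal G$ along these annuli so that they become leaves with their given co-orientations (cf.\ \cite[Chapter 4]{Ca}), and extend over the arms.

Reversing the co-orientation of $\mathcal G$ reverses every direction of spiralling. We may therefore assume that there are at least $k$ entrances. The leaf containing $S$ then has at least $nk$ entering spirals. By Lemma \ref{enter}, $n=k=1$ and $S$ is a disc. So $V$ is a pocket.

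\textbf{Case 2.} \emph{The slope of $\partial S$ is $\delta$, and $S$ is not an annulus.} Then $\pi_1(S)$ is a non-abelian free group. It has a homomorphism to the orientation-preserving affine group of the line which sends a chosen boundary component to a non-trivial translation. The kernel is non-trivial. Thicken $S$ to $S\times[0,1]$ and refoliate with this holonomy, identifying $(0,1)$ with the line. Now $\partial Y$ contains an open annulus foliated by spirals, all lying in leaves which are not simply connected.

Isotope the $2k$ annuli, and all the sutures but one, into this open annulus. Co-orient $\mathcal G$ so that the closed curves in the last suture agree with the two adjacent boundary leaves. Spin along the $2k$ annuli. No suture contains a Reeb annulus, so the foliation extends over the arms. Conjugating the holonomy by a reflection reverses every direction of spiralling, so we can arrange that there is an entrance. This contradicts Lemma \ref{enter}.

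\textbf{Case 3.} \emph{The slope of $\partial S$ is $\delta$, and $S$ is an annulus.} Place $\partial S$ in one suture, with the compatible co-orientation, and extend $S$ through the arm to a leaf $\lambda$. Cutting $Y$ along $S$ gives a rational homology solid torus $Y'$ with $2k+2$ sutures.

The rational longitude of $Y'$ is not $\delta$, for otherwise a non-zero class in $H^1(Y')$ would extend over $Y$ and give $b_1(Y)\geq2$. Apply the construction of Case 1 to $Y'$. We can make at least $k$ of the original boundary leaves entrances. Hence $k=1$, and $Y'$ is a solid torus in which $\delta$ is a longitude. So $Y$ is obtained from a solid torus by identifying two longitudinal annuli. Since $b_1(Y)=1$, it is $N_2$.
\end{proof}

\begin{proposition}\label{minimalexists}
$W$ admits a minimal taut foliation.
\end{proposition}

\begin{proof}
Foliate the pockets as products, and the other regions $V_1,\dots,V_q$ as in Case 3. Each $V_i\setminus\lambda_i$ fibres over the circle with leaves as fibres. Choose a fibre $S_i$. It has an entering spiral and accumulates on $\lambda_i$. Choose $c$ as in Lemma \ref{splice}.

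Every half-orbit of $\Phi$ meets $L_c\cup S_1\cup\dots\cup S_q$. Otherwise its limit set would be a compact invariant set in a pocket or in some $V_i\setminus(\lambda_i\cup S_i)$. But each of these carries a continuous real function which increases strictly along orbits. By compactness, a finite union $K$ of compact subsets of these leaves meets every half-orbit. We take $K$ to be connected in each leaf, and to contain $c$ and the initial points of the entering spirals.

After the shear of Lemma \ref{splice}, the set $K$ lies in the leaf of $c$, and hence in the minimal set. The complement of this minimal set is therefore a union of bounded flow segments. Collapsing them, which blows down the pockets \cite[Chapter 4]{Ca}, gives a minimal foliation of $W$.
\end{proof}

\section{Proofs of Theorems \ref{general} and \ref{dichotomy}}\label{sec:C2}

\begin{proposition}\label{C2}
If $W$ is not flexible and has a $C^2$ taut foliation $\F$, then $W$ is Seifert fibred.
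\end{proposition}

\begin{proof}
By Duminy's theorem \cite{CaC}, a boundary leaf of an exceptional minimal set of a $C^2$ foliation has a Cantor set of ends. So $\F$ is minimal, by Lemma \ref{unique} and Proposition \ref{leaves}. By Proposition \ref{anosov} we may regard it as the weak stable foliation of a smooth Anosov flow $\psi$. We retain a finite atlas of small charts with $C^2$ transverse coordinate changes, and measure transverse lengths $|\cdot|$ in this atlas. We shall construct a transverse projective structure.

In the universal cover take a short strong unstable arc $I$ and a short strong stable arc $\sigma$ through a common point. For $y\in\sigma$ let $I(y,n)$ be the strong unstable arc through $\psi^{-n}y$ which meets the same leaves as $I$. Its length tends to $0$ uniformly in $y$. Divide $\psi^{-n}\sigma$ into arcs of approximately equal small length, independent of $n$, by points $\psi^{-n}y_i$. We claim that
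\begin{equation}\label{sum}
\sum_i|I(y_i,n)|\leq C,
\end{equation}
with $C$ independent of $n$.

Suppose that $I(y_i,n)$ and $\gamma I(y_j,n)$ meet a common plaque, for some $\gamma\in\pi_1(W)$. The forward flow enlarges leafwise distances by at most a bounded factor. So $\gamma$ moves a point near $I$ by a small distance, and $\gamma=1$. It follows that $|i-j|$ is bounded. The arcs therefore overlap with bounded multiplicity in each transverse coordinate, which proves \eqref{sum}.

The map $\psi^{-n}$ stretches $\sigma$ exponentially, so \eqref{sum} shows that $\int_\sigma|I(y,n)|\,dy$ decays exponentially. Hence $\sum_n|I(y,n)|<\infty$ for almost every $y$. For such a $y$ the holonomy maps $g_n:I\to I(y,n)$ have bounded distortion, and the chain rule shows that $g_n''/g_n'$ converges uniformly. After affine normalisation the $g_n$ thus converge to a $C^2$ coordinate on $I$. Call coordinates obtained in this way \emph{distinguished}. They are unaffected by flowing the initial arc, and their restrictions are distinguished.

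Compare the coordinates given by two points $y,y'\in\sigma$. On an interval of length $l$, a $C^2$ map changes the logarithm of a cross-ratio by $o(l)$. One sees this by composing with a M\"obius map so that the second derivative vanishes at a point. By \eqref{sum}, the holonomy from $I(y,n)$ to $I(y',n)$ along $\psi^{-n}\sigma$ has cross-ratio distortion tending to $0$. So the two coordinates differ by a M\"obius map. Any two distinguished coordinates near a leaf can be compared in this way, after flowing the initial arcs and shrinking them. Thus $\F$ is transversely projective.

In particular $\F$ is conjugate to a smooth transversely projective foliation, and we may choose the Anosov flow to be smooth in the same structure. Indeed, the field $Z$ of Proposition \ref{anosov} contracts $T\F/Z$ uniformly. Its backward holonomy is M\"obius and uniformly shrinks transversals of a fixed size, so it expands $TW/T\F$ uniformly. A smooth field tangent to $\F$ and leafwise $C^1$-close to $Z$ is therefore Anosov.

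Barbot proved that an Anosov flow with transversely projective weak stable foliation is a geodesic flow or a suspension, up to finite covers and orbit equivalence \cite{Ba}. In the second case $W$ would be a union of two copies of $N_2$ with distinct rational longitudes. Such a manifold has no taut foliation, by \cite[Theorem 1.7]{BC}. So $W$ is Seifert fibred.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We show that each condition is equivalent to flexibility. Flexibility implies (3) by definition and (1) by Proposition \ref{smoothing}. Clearly (1) implies (2), and (2) implies flexibility by Proposition \ref{C2}.

Suppose that $W$ is not flexible, and let $\Lambda$ be a minimal set of any taut foliation. By Lemma \ref{unique} and Proposition \ref{leaves}, the leaves in $\Lambda$ are planes or annuli. By Proposition \ref{regions}, the group of any other leaf embeds in a virtually abelian group. It is also free, so it is cyclic. Thus (3) fails.
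\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
If $W$ is flexible, apply Proposition \ref{smoothing}. Otherwise apply Lemma \ref{unique} and Propositions \ref{minimalexists} and \ref{anosov}.
\end{proof}

\section{Proof of Theorem \ref{graph}: orders and representations}\label{sec:orders}

From now on $W$ is as in Theorem \ref{graph}. An \emph{action} means an orientation-preserving action of $\pi_1(W)$ on $\R$ without a global fixed point. We use the following facts from \cite{BC}.

(a) Every left-order on $\pi_1(W)$ detects a coherent family, which is horizontal if and only if all the fibre classes are cofinal. Conversely, every coherent family is detected by a left-order. If the family is horizontal, this order can be chosen to extend any given order on one piece which detects its slopes. See \cite[Proposition 4.7 and \S 11]{BC}. The arguments there apply to elementary pieces as well as to JSJ pieces.

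(b) Every taut foliation detects a coherent family on the JSJ tori. Every coherent family can be made rational without changing its rational members, and is then detected by a taut foliation \cite[\S 10]{BC}. A foliation which detects a horizontal family is horizontal \cite[Proposition 6.6]{BC}, and the leaf space of its lift is a line \cite{Br}.

(c) An action in which no fibre class has a fixed point is the action on the leaf space of a horizontal foliation. To see this, suspend the action over each piece as in \cite[Proposition 6.7]{BC}. The two foliations induced on a torus suspend the same action of $\Z^2$, so they match.

\begin{lemma}\label{vertical}
If some coherent family on the JSJ tori is not horizontal, then $W$ is flexible.
\end{lemma}

\begin{proof}
Let $M$ be a JSJ piece whose fibre slope $\delta$ is the member of the family on some $T_1\subset\partial M$. Then $M\neq N_2$. If the base of $M$ is orientable, there is a second such boundary torus $T_2$ \cite[Proposition 6.9]{BC}. Otherwise let $T_2$ bound the copy of $N_2$ over a M\"obius band in the base. Its rational longitude is $\delta$.

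A neighbourhood of $T_1\cup T_2$ and a vertical annulus joining them is a circle bundle over a pair of pants. Its complement consists of manifolds $Y_1,Y_2$ bounded by $T_1,T_2$, and a third $\pi_1$-injective manifold $X$. We note two restrictions on $X$.

(i) $\delta$ does not generate $\pi_1(X)$, since $M$ is neither $T^2\times I$ nor $N_2$.

(ii) $X$ is not a copy of $N_2$ with rational longitude $\delta$. Otherwise the base of $M$ would be non-orientable. Both $X$ and $Y_2$ would then have longitude $\delta$, giving $b_1(W)>0$.

Replace $X$ by a solid torus with longitude $\delta$. This gives $W'=Y_1\cup_TY_2$, with the gluing determined up to twists along $\delta$. For all but finitely many twists, $W'$ is a graph manifold rational homology sphere with $T$ as a JSJ torus. It inherits a coherent family. By (b) it has a taut foliation $\F'$ whose restriction to $T$ has a closed leaf of slope $\delta$. Let $\Lambda'$ be a minimal set. If $\Lambda'$ meets $T$, choose the closed leaf to lie in $\Lambda'$.

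Let $\lambda$ be the leaf of $\F'$ containing this curve, and $A\subset\lambda$ an annular neighbourhood of the curve. Thicken $\lambda$ to $\lambda\times[0,1]$ and replace $A\times[0,1]$ by $X$. This recovers $W$.

With two sutures of slope $\delta$, the manifold $X$ is taut, so it has a taut foliation \cite[Theorem 4.2]{Ga1}. This extends over $(\lambda\setminus A)\times[0,1]$. Indeed, each component of $\lambda\setminus A$ is unbounded or has positive genus, and every element of $\Homeo_+[0,1]$ is a commutator. A closed leaf of the result would meet $X$ and be non-separating, so the foliation is taut. It has a minimal set $\Lambda$ which corresponds to $\Lambda'$ and misses the interior of $X$. Let $V$ be the component of $W\setminus\Lambda$ containing that interior.

Suppose that $W$ is not flexible, and apply Proposition \ref{regions}. If $\Lambda'$ misses $T$, then $\pi_1(V)$ contains $\pi_1(M)$, which is not virtually abelian. This is impossible. So $\delta$ lies in a boundary leaf of $V$. Then $\pi_1(V)$ is generated by $\delta$, or is the group of $N_2$ with $\delta$ as rational longitude. Since it contains $\pi_1(X)$, this contradicts (i) or (ii).
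\end{proof}

\begin{lemma}\label{holder}
If some coherent family, for the JSJ pieces or for the elementary pieces, is not horizontal, then some action has a non-cyclic stabiliser.
\end{lemma}

\begin{proof}
Take the dynamical realisation of an order detecting the family. The fibre class $h$ of some piece $M\neq N_2$ has fixed points. The group $\pi_1(M)/\langle h\rangle$ acts on the closed set $\operatorname{Fix}(h)$, and contains a non-abelian free subgroup. By H\"older's theorem, some non-trivial element of that subgroup fixes a point. A lift of this element and $h$ generate a non-cyclic group fixing the point.
\end{proof}

\begin{proof}[Proof that $(1)$, $(2)$ and $(3)$ are equivalent]
A proper convex subgroup is bounded, so it has a fixed point in the dynamical realisation. Conversely, if there is an action then $\pi_1(W)$ is left-orderable, and each point stabiliser is convex in a lexicographic order. So (2) and (3) are equivalent.

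Assume (1). By Theorem \ref{general}, some taut foliation has a leaf with non-cyclic fundamental group. If its slopes are horizontal, the action on its leaf space satisfies (3). If they are not, apply Lemma \ref{holder}.

Assume (3). If no fibre class has a fixed point, then (c) gives a leaf with non-cyclic fundamental group, and Theorem \ref{general} gives (1). Otherwise some order has a fibre class which is not cofinal. Then (1) follows from (a), Lemma \ref{vertical} and Proposition \ref{smoothing}.
\end{proof}

\section{Proof of Theorem \ref{graph}: rigid slopes}\label{sec:rigid}

Let $M\neq N_2$ be an elementary piece, indexed so that $y_3$ corresponds to a hole. Write $\sh(t)$ for translation by $t$. A representation $\pi_1(M)\to\Homeo_+(\R)$ \emph{detects} $\tau=(\tau_1,\tau_2,\tau_3)$ if it sends $h$ to $\sh(1)$ and each $y_k$ to an element with translation number $\tau_k$. Replacing $h$ by $h^{-1}$ changes the sign of $\tau$.

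Suppose that $N\geq1$, and that $A_1,A_2,A_3$ are integers with sum $1$. Suppose also that the numbers $d_k=A_k-N\tau_k$ are zero at the holes, are positive at the cone points, and have sum less than $1$. There is then a hyperbolic triangle with angles $\pi d_k$. The products of the reflections in adjacent sides lift to elements $u_k\in\widetilde{PSL}(2,\R)$ with translation numbers $-d_k$ and $u_1u_2u_3=\sh(-1)$. So
\begin{equation}\label{model}
\rho_0(y_k)(x)=\big(u_k(Nx)+A_k\big)/N
\end{equation}
defines a representation which detects $\tau$.

\subsection{Slopes which are not rigid}

\begin{lemma}\label{faithful}
Suppose that $\tau$ is rational and detected, and that every representation detecting it is faithful. Then $\tau$ is rigid.
\end{lemma}

\begin{proof}
None of the slopes is strongly detected, since it would then lie in a kernel. Also $e=\tau_1+\tau_2+\tau_3$ is non-zero, since otherwise a representation by translations detects $\tau$. We may assume that $e>0$.

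We first find $N\geq1$ and integers $A_k$ prime to $N$, with sum $1$ and one of them congruent to $1$, such that $N\tau_k\leq A_k$ with equality exactly at the holes. Suppose that $\tau_k$ is an integer at some hole. Then \cite[Theorem A.1]{BC} shows that this is so at every hole, and that $\sum\lceil\tau_k\rceil\leq1$. As $e>0$, we may take $N=1$ and $A_k=\lceil\tau_k\rceil$.

Otherwise the theorem of Jankins, Neumann and Naimi \cite[Theorem A.2]{BC} gives such integers for $\tau$ or for $-\tau$. Equality holds at the holes because no slope is strongly detected. If the integers belonged to $-\tau$, then $\tau$ would remain detected on increasing $\tau_3$ slightly, and also on decreasing it by $e$. So $\tau_3$ would be strongly detected \cite[Proposition A.4(4)]{BC}. They therefore belong to $\tau$.

Since $\sum d_k=1-Ne<1$, we have the representation \eqref{model}. We must show that $d_k=1/a_k$ at each cone point. Suppose instead that $d_1=m/a_1$ with $m\geq2$. (The case of $d_2$ is symmetric.) Faithfulness of $\rho_0$ implies that $\pi_1(M)/\langle h\rangle$ embeds in $PSL(2,\R)$, so $m$ is prime to $a_1$. Hence some power $y_1^s$ is the product of the reflections in two lines through the first vertex: the side joining it to the second vertex, and a line through the interior of the triangle. The latter crosses the opposite side, so $y_1^sy_2$ is elliptic.

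Slide the opposite side away from the first vertex, by translations along the side joining the first two vertices. Then $y_3$ becomes hyperbolic and $\tau$ does not change. The two crossing lines eventually separate, so at some moment $y_1^sy_2$ has finite order in $PSL(2,\R)$. It has infinite order in the free product $\pi_1(M)/\langle h\rangle$. This contradicts faithfulness.
\end{proof}

\begin{proof}[Proof that $(4)$ implies $(3)$]
Suppose that (3) fails. By Lemma \ref{holder}, every coherent family is horizontal. Let $\rho$ detect the slopes of such a family on a piece $M\neq N_2$. Its kernel is convex in an order on $\pi_1(M)$ which detects the same slopes \cite[Proposition 4.5]{BC}. By (a) this order extends to $\pi_1(W)$. The kernel is bounded there, so it fixes a point in some action and is cyclic. A cyclic normal subgroup of $\pi_1(M)$ lies in $\langle h\rangle$. Hence $\rho$ is faithful.

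If the family had irrational members, then \cite[Corollary 3.7]{BC} would allow us to replace them by nearby rational slopes which are strongly detected. (The exceptional case of that corollary already has a strongly detected rational slope.) This contradicts faithfulness. So the family is rational, and Lemma \ref{faithful} applies to each piece other than $N_2$. The piece $N_2$ detects only $(\frac12,\frac12,-1)$, which is rigid with $N=1$.
\end{proof}

\subsection{Slopes which are rigid}
If $\tau$ is rigid we may take $N\geq1$. Then $d_k=1/a_k$, and $\rho_0$ comes from the finite area hyperbolic structure on the base orbifold. Its point stabilisers are cyclic.

\begin{lemma}\label{semi}
Suppose that $\tau$ is rigid and that $\rho$ detects it. Then there is a continuous non-decreasing surjection $\pi:\R\to\R$ with $\pi\circ\rho(\gamma)=\rho_0(\gamma)\circ\pi$ for all $\gamma\in\pi_1(M)$.
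\end{lemma}

\begin{proof}
Put $f=\rho(y_1)$ and $g=\rho(y_2)$. The translation number of $fg$ is $-A_3/N$, in lowest terms. So there is an increasing sequence $(x_i)_{i\in\Z}$ with $x_{i+N}=x_i+1$ and $fg(x_i)=x_{i+A_1+A_2-1}$. We claim that
\begin{equation}\label{ineq}
f(x_i)\leq x_{i+A_1}\quad\text{and}\quad g(x_i)\leq x_{i+A_2}\qquad\text{for all }i.
\end{equation}

Choose a non-decreasing map $\alpha:\Z\to\Z$, commuting with translation by $N$, such that $x_{\alpha(i)-1}\leq g(x_i)\leq x_{\alpha(i)}$. Put
\[\beta(j)=A_1+A_2+\max\{i:\alpha(i)\leq j\}.\]
Then $g(x_i)\leq x_{\alpha(i)}$ and $f(x_j)\leq x_{\beta(j)}$.

A coincidence $g(x_i)=x_j$ makes exactly one of these an equality, and we may choose which. Consider those orbits in $\R/\Z$ of a cone point generator which consist entirely of coincidences. Each involves at least two coincidences, and each coincidence belongs to at most two such orbits. By Hall's marriage theorem we can arrange a strict inequality on each of them.

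The translation numbers $t(\alpha),t(\beta)$, measured in units of $N$, are fractions with denominator at most $N$. They satisfy $t(\alpha)\geq\tau_2$ and $t(\beta)\geq\tau_1$, strictly at a cone point. At a cone point, $\tau_k$ and $A_k/N$ are Farey neighbours. Hence in all cases $t(\alpha)\geq A_2/N$ and $t(\beta)\geq A_1/N$. Now use the congruence modulo $N$.
\begin{itemize}
\item If $A_3\equiv1$, then $N$ divides $A_1+A_2$, so $t(\alpha)+t(\beta)=(A_1+A_2)/N$.
\item If $A_1\equiv1$, the bound on $t(\beta)$ forces $\beta(j)\geq j+A_1$ for all $j$. So $\alpha(i)\leq i+A_2$ for all $i$.
\item If $A_2\equiv1$, then similarly $\alpha(i)\geq i+A_2$ and $\beta(j)\leq j+A_1$.
\end{itemize}
In each case $t(\alpha)=A_2/N$ or $t(\beta)=A_1/N$. One of the two maps thus has a cycle of length $N$, and is a translation. Then both are, by $A_2$ and $A_1$ respectively. This proves \eqref{ineq}.

By \eqref{ineq}, the point $g^s(x_{i-sA_2})$ is a non-increasing function of $s$. At a cone point it moves from $x_i$ to $x_{i-1}$ as $s$ goes from $0$ to $a_2$. At a hole it is constant or stays in one complementary interval of the periodic set of $g$ modulo $\Z$. These points or intervals are distinct for distinct $i$, since $A_2$ is prime to $N$. The corresponding statements hold for $f$.

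Let $x_i^0$ be the sequence associated to $\rho_0$. The map $\rho_0(\gamma)x_0^0\mapsto\rho(\gamma)x_0$ is well defined. Consider the two ideal polygons spanned by the orbits of the third cusp under $y_1$ and under $y_2$. We have just shown that the map is non-decreasing on the lifted vertices of each. Their translates tile the hyperbolic plane and are glued along edges in the pattern of a tree. So the map is non-decreasing on the whole orbit. As $\rho_0$ is minimal, it is strictly increasing, and its inverse extends to the required map $\pi$.
\end{proof}

\begin{proof}[Proof that $(3)$ implies $(4)$]
Suppose that every coherent family is rigid, and consider any action. By (a), no fibre class has a fixed point. The translation numbers define a coherent family, so Lemma \ref{semi} applies to each piece $M\neq N_2$. In every piece, including $N_2$, the point stabilisers are therefore cyclic.

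Let $T\subset\partial M$, where $M\neq N_2$, and let $\delta\in\pi_1(T)$ represent the slope. Put
\[K(M,T)=\pi^{-1}(\operatorname{Fix}\rho_0(\delta)),\qquad C(M,T)=\R\setminus K(M,T).\]
Both sets are invariant under $\pi_1(T)$. Distinct cusps have distinct fixed points. So the sets $\gamma K(M,T)$, for $T\subset\partial M$ and $\gamma\in\pi_1(M)/\pi_1(T)$, are pairwise disjoint. As $\rho_0(\delta)$ is parabolic, $\delta$ moves all points of $C(M,T)$ in the same direction.

Let $M'$ be the piece on the other side of $T$, and suppose first that $M'\neq N_2$. If we replace the zero angle at $T$ by a small positive one, then $\rho_0(\delta)$ moves every point in this direction, and the other slopes of $M$ do not change. So if the directions for $M$ and $M'$ agreed, both pieces would detect a common interval of slopes on $T$. This would give an irrational coherent family. Hence the directions are opposite, and
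\[C(M,T)\cap C(M',T)=\emptyset.\]
If $M'=N_2$, define $K(M',T)=C(M,T)$ and $C(M',T)=K(M,T)$. Elements of $\pi_1(N_2)\setminus\pi_1(T)$ invert $\delta$, so both disjointness properties still hold. (Two copies of $N_2$ are not adjacent, as there would then be no coherent family.)

Fix $x\in\R$. In the Bass--Serre tree, draw an arrow out of the vertex $\gamma\pi_1(M)$ along the edge $\gamma\pi_1(T)$ whenever $x\in\gamma K(M,T)$. At most one arrow leaves each vertex, and each edge carries at least one. So all the arrows lead to a single vertex, edge or end, which the stabiliser of $x$ must fix.

In the first two cases the stabiliser is conjugate into a piece, and is cyclic. In the third it is metabelian. By (c) it is also the group of a non-compact leaf, so it is free, and again cyclic. Thus (3) fails.
\end{proof}

This completes the proof of Theorem \ref{graph}.

\section{Examples}\label{sec:examples}

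\begin{example}\label{trefoils}
The trefoil exterior is an elementary piece with $y_1^2=h$, $y_2^3=h^2$ and meridian $\mu=y_1y_2h^{-1}$. The meridian is detected \cite[Example 12.2]{BC}. It corresponds to $\tau=(\frac12,\frac23,-1)$, which is rigid with $N=1$ and $(A_1,A_2,A_3)=(1,1,-1)$.

Every detected slope is horizontal, and in a representation with $h=\sh(1)$ the translation number of $\mu$ is non-negative. Indeed, put $z=hy_2^{-1}$, so that $z^3=h$ and $\mu=y_1z^{-1}$. If the translation number were negative we would have $y_1<z$ pointwise, and so $h=y_1^2<z^2<h$.

For $k\geq1$, let $W_k$ be the union of two trefoil exteriors glued by $\mu'=\mu^{-1}$ and $h'=h\mu^k$. It is not Seifert fibred, and $H_1(W_k)\cong\Z/(k+12)$. A slope which gives $\mu$ the translation number $x\geq0$ gives $\mu'$ the translation number $-x/(1+kx)$. So the meridian is the only coherent family.

It follows that $\pi_1(W_k)$ is left-orderable and that $W_k$ has a co-oriented taut foliation, but none of class $C^2$. These manifolds are of the type on which Handel and Thurston constructed Anosov flows \cite{HT}. In particular, the second alternative in Theorem \ref{dichotomy} cannot be omitted.
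\end{example}

\end{document}
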